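\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short proof of the classification of pre-canonical structures on twisted involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lusztig and Vogan defined a Hecke algebra module spanned by the twisted involutions of a Coxeter group. Marberg classified the variants of this module that carry a compatible bar involution. There are 16 for the usual Iwahori-Hecke algebra and 32 for the algebra with squared parameter, and up to isomorphism they give one and four pre-canonical structures, respectively. His proof uses the existence of the Lusztig-Vogan module and a computer search. We give a short proof that relies on neither and treats both algebras together. A three-term recurrence proves the braid relations, and the same recurrence in type $A_2$ supplies the main constraints for the classification.
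\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\I$ be the set of twisted involutions of a Coxeter system $(W,S)$, and let $\cH_1$ and $\cH_2$ be the Iwahori-Hecke algebras of $(W,S)$ with parameters $v$ and $v^2$. Lusztig and Vogan \cite{L,LV1,LV2} make the free $\ZZ[v,v^{-1}]$-module on $\I$ into an $\cH_2$-module with a bar involution, and from this obtain a generalization of the Kazhdan-Lusztig basis. Their action is specified by eight coefficients that do not depend on $W$. Marberg \cite{M} determined which other choices of the eight coefficients give, for every $W$, a module with a compatible unitriangular bar involution, or \emph{pre-canonical structure}. Leaving aside the two choices for which the generators act as scalars, his main results are these:
\begin{enumerate}
\item[(1)] For $\cH_1$ there are exactly 16 choices, and their pre-canonical structures are all isomorphic; see Theorem \ref{main-thm}(a).
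\item[(2)] For $\cH_2$ there are exactly 32 choices, and their pre-canonical structures fall into four isomorphism classes; see Theorem \ref{main-thm}(b).
\end{enumerate}

The proof in \cite{M} has two laborious ingredients. One is the existence of the Lusztig-Vogan module. This was proved geometrically for Weyl groups in \cite{LV1}, and using Soergel bimodules in \cite{LV2}. The elementary proof, due to Lusztig \cite[\S\S1--2]{L}, divides the double cosets of a dihedral subgroup into seven types. For each of four types it constructs, by explicit computation, a left ideal of the dihedral Hecke algebra realizing the required action. Alvis \cite{A} builds on Lusztig's results to characterize the directed graphs that define modules of this kind. The other ingredient is a computer calculation \cite[\S5.1]{M} that excludes the degenerate choices of coefficients.

We replace both ingredients by short arguments. Suppose $T_s$ and $T_t$ satisfy $T^2=1+uT$, and let $R_n$ be the difference of their two alternating products of length $n$. Then
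\[ R_{n+1}+R_{n-1}=(T_s+T_t-u)R_n. \]
In Section \ref{exist-sect} we show that the braid relation $R_m=0$ need only be tested on the lowest basis vector of each double coset. In Lusztig's four difficult types, the images of this vector under $R_0,R_1,\dots,R_m$ form, up to sign, a palindrome. The last image is therefore zero because the first is. In Section \ref{unique-sect} the same recurrence yields two linear conditions on the eight coefficients. These, the quadratic relation, and one further matrix entry settle the classification, degenerate cases included. Only textbook facts about Coxeter groups and Hecke algebras are assumed.

Several parts of the argument are borrowed. The recurrence is a form of the expression for $R_n$ by Chebyshev polynomials that is used in the theory of $W$-graphs; see Stembridge \cite{S} and Hahn \cite{Ha}. The easier case of Proposition \ref{module-prop} shortens \cite[\S2.4]{L}. The bar involution in Proposition \ref{bar-prop} is Lusztig's \cite[\S3]{L}, with a sign parameter inserted. The final count and the symmetries that give the isomorphisms follow \cite{M}. All of these are proved below. Our contribution is the proof of the braid relations and the classification by hand.

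\section{Preliminaries}

\subsection{Twisted involutions}

Let $W^+=W\rtimes\Aut(W,S)$. Extend the length function and the Bruhat order by setting $\ell(x\theta)=\ell(x)$, and $x\theta\le x'\theta'$ when $\theta=\theta'$ and $x\le x'$. For $J\subset S$ write $W_J=\langle J\rangle$. We use the exchange condition and the following standard facts \cite{BB,Hum}, along with their right-handed versions. They pass immediately from $W$ to $W^+$. Let $g,h\in W^+$ and $s\in S$.
\begin{enumerate}
\item[(W1)] If $g$ has no left descent in $J$, then $\ell(xg)=\ell(x)+\ell(g)$ for all $x\in W_J$.
\item[(W2)] If $\ell(sg)=\ell(gs)$ and $\ell(sgs)=\ell(g)$, then $sg=gs$.
\item[(W3)] If $h\le g$ and $sg<g$, then $sh\le g$.
\end{enumerate}

The set of \emph{twisted involutions} is $\I=\{w\in W^+:w^2=1\}$. The left and right descents of $w\in\I$ coincide. Put $s\ltimes w=sw$ if $sw=ws$, and $s\ltimes w=sws$ otherwise. By (W2), this operation partitions $\I$ into pairs $w<w'=s\ltimes w$ in which $s$ is a descent of $w'$ but not of $w$. We call $w\to w'$ an \emph{$s$-step}. It is \emph{short} if $sw=ws$, and then $\ell(w')=\ell(w)+1$. Otherwise it is \emph{long}, and then $\ell(w')=\ell(w)+2$. Every $w\in\I$ is reached by a chain of steps from an element of length zero.

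\begin{lemma}[See Hultman \cite{Hul}]\label{count-lem}
The numbers $\kappa(w)$ of short steps and $\nu(w)$ of long steps in such a chain depend only on $w$.
\end{lemma}

\begin{proof}
Let $W^+$ act on the geometric representation, with $\Aut(W,S)$ permuting the unit simple roots $\alpha_s$. For $g=x\theta$ the operator $\theta-g$ has finite rank, so we may set $\kappa(g)=\frac12\tr(\theta-g)$. Then $\kappa(sg)=\kappa(gs)=\kappa(g)+(g\alpha_s,\alpha_s)$. Taking $g=ws$ gives $\kappa(sws)=\kappa(w)$. If $sw=ws>w$, then $w\alpha_s=\alpha_s$ and $\kappa(sw)=\kappa(w)+1$. Thus $\kappa$ counts short steps, and $\nu=(\ell-\kappa)/2$.
\end{proof}

\begin{lemma}[Kilmoyer; see {\cite[\S1.1]{L}}]\label{length-lem}
Suppose $b\in\I$ has no descent in $J$, and let $K=J\cap bJb$. If $x,y\in W_J$ and $x$ has no right descent in $K$, then $\ell(xby)=\ell(x)+\ell(b)+\ell(y)$.
\end{lemma}

\begin{proof}
By (W1) it suffices to show that $xb$ has no right descent $r\in J$. Suppose it has one. Since $br>b$, the exchange condition gives $xbr=x'b$ with $x'\in W_J$ shorter than $x$. Then $z=brb=x^{-1}x'$ lies in $W_J$, and $\ell(z)+\ell(b)=\ell(zb)=\ell(br)=\ell(b)+1$. Hence $z\in K$, and $z$ is a right descent of $x$, a contradiction.
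\end{proof}

\subsection{Hecke algebras}

Let $\cA=\ZZ[v,v^{-1}]$. Fix $p\in\{1,2\}$, and put $q=v^p$ and $u=q-q^{-1}$. The $\cA$-algebra $\cH_p$ has generators $T_s$ for $s\in S$, subject to the braid relations and the quadratic relations $T_s^2=1+uT_s$. Its bar involution is the ring involution with $\overline v=v^{-1}$ and $\overline{T_s}=T_s^{-1}=T_s-u$.

For any two operators $T_s$ and $T_t$ satisfying the quadratic relation, write
\[
P_n=\underbrace{\cdots T_sT_tT_s}_{n\text{ factors}},\qquad
Q_n=\underbrace{\cdots T_tT_sT_t}_{n\text{ factors}},\qquad
R_n=P_n-Q_n,\qquad Y=T_s+T_t-u.
\]
Thus $R_0=0$, and if $st$ has order $m<\infty$ then the braid relation reads $R_m=0$.

\begin{lemma}[Compare \cite{Ha,S}]\label{rec-lem}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] $R_{n+1}+R_{n-1}=YR_n$.
\item[(b)] The kernel of $R_n$ is stable under $T_s$ and $T_t$, and $R_nY=-YR_n$.
\end{enumerate}
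\end{lemma}

\begin{proof}
Since $Y=T_s+T_t^{-1}=T_t+T_s^{-1}$, both $P_n$ and $Q_n$ satisfy the recurrence in (a). If $T_r$ is the leftmost factor of $Q_n$, then
\[ R_nT_s=uP_n+Q_{n-1}-P_{n+1}=(u-T_r)R_n. \]
This identity and the one obtained by exchanging $s$ and $t$ give (b).
\end{proof}

\subsection{Pre-canonical structures}

Let $\cA\I$ be the free $\cA$-module with basis $\{a_w:w\in\I\}$. We need Webster's notion \cite{W} of a pre-canonical structure only for this module and this basis.

\begin{definition}
A \emph{pre-canonical structure} on $\cA\I$ is an additive involution $\psi$ of $\cA\I$ that is \emph{antilinear}, meaning $\psi(fa)=\overline f\psi(a)$ for $f\in\cA$, and satisfies $\psi(a_w)\in a_w+\sum_{y<w}\cA a_y$ for all $w\in\I$.
\end{definition}

Let $\sigma$ be the additive involution of $\cA\I$ with $\sigma(f(v)a_w)=f(-v)a_w$. Two pre-canonical structures are \emph{isomorphic} if they are conjugate under a map $\varphi\Lambda$, where $\varphi\in\{1,\sigma\}$ and $\Lambda$ is diagonal with entries $\pm1$. This is isomorphism in the category of \cite[\S3.1]{M}, written out explicitly. In the terminology used there, $\varphi$ is the isomorphism and $\Lambda$ is its scaling factor.

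\section{Characterizations}

\subsection{Generic structures}

Let $\gamma$ be a $4\times2$ matrix over $\cA$ with rows $(A,B)$, $(C,D)$, $(E,F)$, $(G,H)$. It defines $\cA$-linear operators $T_s$ on $\cA\I$ as follows. For each $s$-step $w\to w'$, set
\begin{equation}\label{action-eq}
\begin{aligned}
T_sa_w&=Aa_{w'}+Ba_w, &\quad T_sa_{w'}&=Ca_w+Da_{w'} &&\quad\text{if the step is long},\\
T_sa_w&=Ea_{w'}+Fa_w, &\quad T_sa_{w'}&=Ga_w+Ha_{w'} &&\quad\text{if the step is short}.
\end{aligned}
\end{equation}
Thus $T_s$ is a direct sum of copies of the two \emph{blocks}
$\left[\begin{smallmatrix}B&C\\A&D\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}F&G\\E&H\end{smallmatrix}\right]$.

\begin{definition}[Marberg \cite{M}]
The matrix $\gamma$ is an \emph{$(\cH_p,\I)$-structure} if these operators define a representation of $\cH_p$ for every Coxeter system. Such a structure is \emph{trivial} if $A=C=E=G=0$ and $B=D=F=H\in\{q,-q^{-1}\}$. It is \emph{pre-canonical} if, for every Coxeter system, some pre-canonical structure $\psi$ on $\cA\I$ is \emph{compatible} with it, meaning that $\psi(ha)=\overline h\psi(a)$ for all $h\in\cH_p$ and $a\in\cA\I$.
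\end{definition}

Compatibility amounts to $\psi T_s=T_s^{-1}\psi$ for all $s\in S$. Let $\gamma^*$ be the matrix whose operators are $u-T_s$; it is obtained by replacing each row $(f,g)$ of $\gamma$ by $(-f,u-g)$. The map $T_s\mapsto u-T_s=-T_s^{-1}$ is an automorphism of $\cH_p$ that commutes with the bar involution. Hence if $\gamma$ is an $(\cH_p,\I)$-structure then so is $\gamma^*$, and the two are compatible with the same maps $\psi$.

\subsection{The classification}

For a sign $\varepsilon=\pm1$, a unit $A\in\cA$, and a divisor $E$ of $u$ in $\cA$, define
\[
\gamma(\varepsilon,A,E)=\begin{bmatrix}A&0\\A^{-1}&u\\E&\varepsilon\\\varepsilon u/E&u-\varepsilon\end{bmatrix}.
\]
The next statement is \cite[Theorems 3.14 and 3.18]{M}, with the diagonal equivalence classes written out.

\begin{theorem}[Marberg \cite{M}]\label{class-thm}
The nontrivial $(\cH_p,\I)$-structures are precisely the matrices $\gamma(\varepsilon,A,E)$ and $\gamma(\varepsilon,A,E)^*$.
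\end{theorem}

For $p=1$, the matrices called $\Gamma,\Gamma',\Gamma'',\Gamma'''$ in \cite{M} are
\[ \gamma(1,1,1),\qquad \gamma(1,-1,-1)^*,\qquad \gamma(-1,1,1),\qquad \gamma(-1,-1,-1)^*. \]
For $p=2$, the matrices called $\Delta,\Delta',\Delta'',\Delta'''$ are
\[ \gamma(1,1,v+v^{-1}),\qquad \gamma(-1,1,v+v^{-1}),\qquad \gamma(1,1,1),\qquad \gamma(-1,1,1), \]
and $\Delta$ gives the Lusztig-Vogan module. The main theorem combines \cite[Theorems 3.15 and 3.19]{M}.

\begin{theorem}[Marberg \cite{M}]\label{main-thm}
For each Coxeter system, a nontrivial $(\cH_p,\I)$-structure is compatible with at most one pre-canonical structure on $\cA\I$. Moreover:
\begin{enumerate}
\item[(a)] For $p=1$, the pre-canonical matrices in Theorem \ref{class-thm} are the 16 with $A,E\in\{\pm1\}$. Their pre-canonical structures on $\cA\I$ are all isomorphic.
\item[(b)] For $p=2$, they are the 32 with $A\in\{\pm1\}$ and $E\in\{\pm1,\pm(v+v^{-1})\}$. Each of their pre-canonical structures on $\cA\I$ is isomorphic to that of $\Delta$, $\Delta'$, $\Delta''$, or $\Delta'''$.
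\end{enumerate}
\end{theorem}

We prove the existence assertions in Section \ref{exist-sect} and complete both proofs in Section \ref{unique-sect}.

\section{Existence proofs}\label{exist-sect}

In this section the operators $T_s$ are those of $\gamma(\varepsilon,A,E)$. For each $s$-step $w\to w'$ we have
\begin{equation}\label{step-eq}
c\,a_{w'}=(T_s-\delta)a_w,\qquad\text{where }
(c,\delta)=\begin{cases}(A,0)&\text{if the step is long},\\(E,\varepsilon)&\text{if the step is short}.\end{cases}
\end{equation}
Call $\delta$ the \emph{weight} of the step. For nonzero $\lambda,\mu\in\QQ(v)$, Lemma \ref{count-lem} lets us define a diagonal map over $\QQ(v)$ by
\begin{equation}\label{scale-eq}
\Lambda a_w=\lambda^{\nu(w)}\mu^{\kappa(w)}a_w.
\end{equation}
Replacing each $T_s$ by $\Lambda T_s\Lambda^{-1}$ changes $\gamma(\varepsilon,A,E)$ into $\gamma(\varepsilon,\lambda A,\mu E)$.

\subsection{The braid relations}

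\begin{proposition}\label{module-prop}
Each $\gamma(\varepsilon,A,E)$ is an $(\cH_p,\I)$-structure.
\end{proposition}

\begin{proof}
By \eqref{scale-eq} we may assume $A=E=1$, so that $c=1$ in \eqref{step-eq}. Both blocks have trace $u$ and determinant $-1$, so the quadratic relations hold.

Let $J=\{s,t\}\subset S$, where $st$ has finite order $m\ge2$, and let $w_J$ be the longest element of $W_J$. We must show that $R_m=0$. By Lemma \ref{rec-lem}(b), equation \eqref{step-eq}, and induction on length, it suffices to prove that $R_ma_b=0$ when $b\in\I$ has no descent in $J$.

\medskip\noindent
\emph{Case 1: $bJb\ne J$.} By symmetry we may assume $btb\notin J$. Then $K=J\cap bJb$ is $\{s\}$ if $sb=bs$, and is empty otherwise. Let $b\to b'$ be the $s$-step at $b$, and let $\delta$ be its weight. Write $w_J=xs=rx$, where $r\in J$ and $x=\cdots tst$ has length $m-1$.

The element $xb'x^{-1}$ equals $xbw_J$ if $sb=bs$, and $w_Jbw_J$ otherwise. Lemma \ref{length-lem} therefore gives
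\[ \ell(xwx^{-1})=\ell(w)+2(m-1)\qquad\text{for }w\in\{b,b'\}. \]
So conjugating either $w$ by the letters of $x$ in turn is a chain of long steps, and $Q_{m-1}a_w=a_{xwx^{-1}}$. Also, since $r=xsx^{-1}$, the pair $xbx^{-1}\to xb'x^{-1}$ is an $r$-step of weight $\delta$. Hence
\[
P_ma_b=Q_{m-1}(a_{b'}+\delta a_b)=a_{xb'x^{-1}}+\delta a_{xbx^{-1}}=T_ra_{xbx^{-1}}=Q_ma_b.
\]

\medskip\noindent
\emph{Case 2: $bJb=J$.} Now $s\ltimes$ and $t\ltimes$ preserve $\I\cap W_Jb$. By (W1), every element of this set other than $b$ and $w_Jb$ has exactly one descent in $J$. Applying $s\ltimes$ and $t\ltimes$ alternately to $b$, beginning with either one, therefore produces a chain of steps from $b$ to $w_Jb$.

Only the first and last steps of these two chains can be short. Indeed, if $zb\to rzb$ is a short step with $z\ne1$, then $rz=z(brb)>z$. So $r$ and the left descent of $z$ are two distinct left descents of $rz$, which forces $rz=w_J$.

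Each of $b$ and $w_Jb$ permutes $J$ by conjugation, and so commutes with both or neither of $s$ and $t$. The first steps of the two chains thus have a common weight $\delta$, and the last steps have a common weight $\delta'$. Both chains raise the length by $m$, so they have the same number $k$ of steps.

If $k\ge2$, then applying \eqref{step-eq} along the chain that begins with $s$ and ends with, say, $r$ gives
\[
a_{w_Jb}=(T_r-\delta')Q_{k-2}(T_s-\delta)a_b
=(P_k-\delta Q_{k-1}-\delta'P_{k-1}+\delta\delta'Q_{k-2})a_b.
\]
The other chain gives the same expression with $P$ and $Q$ exchanged. Subtracting, and writing $\xi_n=R_na_b$, we obtain
\[ \xi_k=(\delta'-\delta)\xi_{k-1}+\delta\delta'\xi_{k-2}. \]
If $k=1$, then each chain is a single long step and $\xi_1=0$. According to the number of short steps in a chain, we therefore have:
\[
\begin{array}{lll}
\text{none:}\quad & m=2k, & \xi_k=0,\text{ and so }\xi_{k+1}=-\xi_{k-1}\text{ by Lemma \ref{rec-lem}(a)};\\[2pt]
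\text{one:} & m=2k-1,\quad & \xi_k=\pm\xi_{k-1};\\[2pt]
\text{two:} & m=2k-2, & \xi_k=\xi_{k-2}.
\end{array}
\]
In each line there is a sign $\eta$ such that $\xi_{m-n}=\eta\xi_n$ for both $n=k-1$ and $n=k$. The sequence $\xi_0,\dots,\xi_m$ and its reversal both satisfy the recurrence $\xi_{n+1}+\xi_{n-1}=Y\xi_n$, and a solution is determined by any two consecutive terms. Hence $\xi_{m-n}=\eta\xi_n$ for all $0\le n\le m$. In particular $R_ma_b=\xi_m=\eta\xi_0=0$.
\end{proof}

\subsection{The bar involution}

\begin{proposition}[Compare Lusztig {\cite[\S3]{L}}]\label{bar-prop}
If $\overline A=A$ and $\overline E=E$, then $\gamma(\varepsilon,A,E)$ is pre-canonical.
\end{proposition}

\begin{proof}
For $x\in W$ let $T_x$ be the product of the operators $T_s$ along a reduced word. For $g=x\theta\in W^+$ define an invertible operator $T_g$ by $T_ga_w=T_xa_{\theta w\theta^{-1}}$. Conjugation by $\theta$ carries $s$-steps to $\theta(s)$-steps of the same kind, so $T_{gh}=T_gT_h$ whenever $\ell(gh)=\ell(g)+\ell(h)$. Let $\psi$ be the antilinear map with
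\[ \psi(a_w)=(-\varepsilon)^{\ell(w)}T_w^{-1}a_w. \]

For each $s$-step $w\to w'$, in the notation of \eqref{step-eq}, we claim that
\begin{equation}\label{bar-eq}
c\,\psi(a_{w'})=(T_s^{-1}-\delta)\psi(a_w).
\end{equation}
The left side is $(-\varepsilon)^{\ell(w')}T_{w'}^{-1}(T_s-\delta)a_w$. For a long step $T_{w'}=T_sT_wT_s$, so this equals $T_s^{-1}\psi(a_w)$. For a short step $T_{w'}=T_sT_w=T_wT_s$, so it equals $-\varepsilon T_s^{-1}(T_s-\varepsilon)\psi(a_w)=(T_s^{-1}-\varepsilon)\psi(a_w)$. This proves the claim.

Since $\overline c=c$, equation \eqref{bar-eq} says that $a_w$ lies in the kernel of $\psi T_s-T_s^{-1}\psi$. This kernel is a submodule, and it is $T_s$-stable because $T_s^2=1+uT_s$ and $T_s^{-2}=1+\overline uT_s^{-1}$. It therefore contains $c\,a_{w'}$, and hence $a_{w'}$, as $\cA\I$ is torsion-free. Thus $\psi T_s=T_s^{-1}\psi$ for all $s$. It follows that the linear map $\psi^2$ commutes with every $T_s$. It fixes $a_w$ when $\ell(w)=0$, so $\psi^2=1$ by \eqref{step-eq} and induction on length.

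Finally, let $w\to w'$ be an $s$-step, and assume inductively that $\psi(a_w)\in a_w+\sum_{y<w}\cA a_y$. If $y<w$, then $s\ltimes y\le w'$ by (W3), applied on the left and the right, and $s\ltimes y\ne w'$. So the right side of \eqref{bar-eq} lies in $c\,a_{w'}+\sum_{y<w'}\cA a_y$. As $\psi(a_{w'})\in\cA\I$, we conclude that $\psi(a_{w'})\in a_{w'}+\sum_{y<w'}\cA a_y$.
\end{proof}

\section{Uniqueness proofs}\label{unique-sect}

\subsection{Constraints on generic structures}

\begin{lemma}\label{test-lem}
Every $(\cH_p,\I)$-structure has the following properties.
\begin{enumerate}
\item[(a)] Each block either is the scalar $q$ or $-q^{-1}$, or has trace $u$ and determinant $-1$.
\item[(b)] $B+H-u=\pm1$, unless $A=C=E=G=0$ and $B=H$.
\item[(c)] $D+F-u=\pm1$, unless $A=C=E=G=0$ and $D=F$.
\item[(d)] $BD(B-D)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W$ of type $A_2$ with $S=\{s,t\}$. The elements $1,s,t,sts$ of $\I$ form a square, with short steps $1\to s$ and $1\to t$, and long steps $s\to sts$ and $t\to sts$. Both blocks occur, so each block $M$ satisfies $M^2=1+uM$. The Cayley-Hamilton theorem gives $(\tr M-u)M=\det M+1$, and (a) follows.

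For (b), restrict the operators to the span of this square. Put $X=R_1=T_s-T_t$ and $d=a_s-a_t$ and $y=B+H-u$. From \eqref{action-eq} we read off $Yd=yd$ and
\[
\begin{aligned}
Xa_1&=Ed, &\qquad Xa_s&=Ga_1+(H-B)a_s-Aa_{sts},\\
Xa_{sts}&=-Cd, &\qquad Xa_t&=-Ga_1-(H-B)a_t+Aa_{sts}.
\end{aligned}
\]
The identity $Y^2X=y^2X$ holds on $a_1$, $a_{sts}$, and $a_s+a_t$, because $X$ sends these vectors into $\cA d$. It holds on $d$ because $Y^2X=XY^2$ by Lemma \ref{rec-lem}(b). These four vectors are a basis over $\QQ(v)$, so Lemma \ref{rec-lem}(a) gives
\[ 0=R_3=(Y^2-1)X=(y^2-1)X. \]
Thus $y=\pm1$ or $X=0$, which is (b).

If $\theta$ exchanges $s$ and $t$, then $\theta,\ st\theta,\ ts\theta,\ sts\theta$ form the same square with long and short steps interchanged. Interchanging $(A,B,C,D)$ with $(E,F,G,H)$ in (b) therefore gives (c).

For (d), take $W$ of type $A_2\times A_2$. Let $s,t$ generate the first factor, and let $\theta$ exchange the factors. Write $e_x=a_{x\theta x^{-1}}$ for $x\in\langle s,t\rangle$. For $r\in\{s,t\}$ with $rx>x$, the $r$-step from $x\theta x^{-1}$ to $rx\theta(rx)^{-1}$ is long. Hence
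\[
\begin{aligned}
T_tT_se_s&=C(Ae_t+Be_1)+D(Ae_{ts}+Be_s),\\
T_sT_te_s&=A(Ae_{sts}+Be_{ts})+B(Ce_1+De_s).
\end{aligned}
\]
The coefficient of $e_s$ is thus $ABC+BD^2$ in $T_sT_tT_se_s$, and $ABC+B^2D$ in $T_tT_sT_te_s$. Equating these gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class-thm}]
The listed matrices are nontrivial $(\cH_p,\I)$-structures by Proposition \ref{module-prop}. Conversely, let $\gamma$ be an $(\cH_p,\I)$-structure, and apply Lemma \ref{test-lem}.

Suppose $A=C=E=G=0$. Then $B,D,F,H\in\{q,-q^{-1}\}$, so $B+H-u$ and $D+F-u$ lie in $\{0,\pm(q+q^{-1})\}$. Parts (b), (c), and (d) give $H=B=D=F$, so $\gamma$ is trivial.

Otherwise some block is not scalar, and by (b) and (c) the sum
\[ (B+D-u)+(F+H-u) \]
is an integer. By (a), a scalar block contributes $\pm(q+q^{-1})$ to this sum and a nonscalar block contributes $0$. So neither block is scalar, and both have trace $u$ and determinant $-1$. Since $B+D=u\notin2\cA$, we have $B\ne D$, and (d) gives $B\in\{0,u\}$. Replacing $\gamma$ by $\gamma^*$ if necessary, we may assume $B=0$. Then $D=u$ and $AC=1$. By (c), $F$ is a sign $\varepsilon$, so $H=u-\varepsilon$ and $EG=FH+1=\varepsilon u$. Thus $\gamma=\gamma(\varepsilon,A,E)$.
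\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Since $\gamma$ and $\gamma^*$ are compatible with the same maps, it suffices to consider $\gamma=\gamma(\varepsilon,A,E)$. If $\psi$ is a compatible pre-canonical structure, then applying it to \eqref{step-eq} gives
\[ \overline c\,\psi(a_{w'})=(T_s-u-\delta)\psi(a_w). \]
As $\psi(a_w)=a_w$ when $\ell(w)=0$, this recursion determines $\psi$. Comparing coefficients of $a_{w'}$ gives $\overline c=c$, and both kinds of step occur in type $A_2$. Together with Proposition \ref{bar-prop}, this shows that $\gamma$ is pre-canonical if and only if $\overline A=A$ and $\overline E=E$.

The bar-invariant units of $\cA$ are $\pm1$. By unique factorization, the divisors of $u$ are
\[ E=\pm v^n(v-1)^i(v+1)^j(v+v^{-1})^l\qquad(n\in\ZZ,\quad i,j\in\{0,1\},\quad 0\le l<p). \]
Here $\overline E/E=(-1)^iv^{-2n-i-j}$, which equals $1$ exactly when $n=i=j=0$. So there are two choices of $\varepsilon$, two of $A$, and $2p$ of $E$. Counting both $\gamma$ and $\gamma^*$, we get the $16p$ distinct matrices in the statement.

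Conjugation by the maps \eqref{scale-eq} with $\lambda,\mu\in\{\pm1\}$ changes the signs of $A$ and $E$ independently, and carries compatible pre-canonical structures to compatible ones. So these sign changes preserve the isomorphism class of $\psi$. This proves (b), and reduces (a) to comparing the two values of $\varepsilon$.

Let $p=1$, and let $T_s$ and $\psi$ belong to $\gamma(1,1,1)$. The substitution $v\mapsto-v$ negates $u$, so the operators $-\sigma T_s\sigma$ are those of $\gamma(-1,-1,-1)$. The pre-canonical structure $\sigma\psi\sigma$ is compatible with them and is isomorphic to $\psi$. This proves (a).
\end{proof}

\begin{remark}
The four structures in Theorem \ref{main-thm}(b) are pairwise nonisomorphic already in type $A_2$. For $\gamma(\varepsilon,1,E)$, equation \eqref{bar-eq} gives $\psi(a_s)=a_s-(u/E)a_1$ and $\psi(a_{sts})=(T_t-u)\psi(a_s)$. The coefficient of $a_1$ in $\psi(a_{sts})$ is therefore $u(u-\varepsilon)/E$. When $p=2$, its four values remain distinct up to sign and the substitution $v\mapsto-v$.
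\end{remark}

\end{document}
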